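# Unequal layer populations in the structure of sputtered β-tantalum

Claude

*Autonomous unpublished manuscript*

## Abstract

Sputtered β-tantalum is currently described as a σ phase with 30 atoms per cell, and its weak odd (00*l*) reflections are taken as evidence for the space group *P*-42₁*m*. We derive a sum rule for the (001), (003) and (005) amplitudes that isolates the difference in population between layers half a period apart. It requires no space group and has a rigorous error bound. Under four stated assumptions, the published intensities of one film exclude every fully occupied σ structure, whatever its symmetry. For the infinite family of square–triangle Frank–Kasper structures, we prove a sharp inequality between the population difference and the number of atomic columns with a non-σ environment. A faulted member of this family reproduces the odd intensities of four films to within 0.01% of the (002) intensity, including the absence of (005). Its faults change fewer than 1% of the first-shell bonds. No new measurement is reported.

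## I. INTRODUCTION

The β phase of tantalum was found in sputtered films by Read and Altman [1] and indexed on the β-uranium (σ) cell by Moseley and Seabrook [2]. Jiang *et al.* [3] compared extended x-ray absorption fine structure (EXAFS) spectra with four candidate models. They selected the σ structure, with *P*4₂/*mnm* as the most probable space group.

Arakcheeva *et al.* refined electrodeposited single crystals in *P*-42₁*m* [4] and, at 120 K, in *P*-4 [5]. Jiang *et al.* [6] then found weak (001) and (003) reflections in four sputtered films. These are forbidden in *P*4₂/*mnm*, and the films were assigned to *P*-42₁*m*, in which the layers are rumpled. Magnuson *et al.* [7] supported that assignment with the same two lines. The 30-atom tetragonal cell remains the description in current work [8].

The single-crystal structure does not, however, reproduce the film intensities. The (001) line varies by a factor of 17 between films, the ratio of (003) to (001) is too low, and (005) is missing. Reference [6] attributed the discrepancies to defects, sequence faults among them, but gave no model.

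Our aim is to test all σ structures at once and to find a structure that accounts for these intensities. Bounding structure factors atom by atom goes back to Harker and Kasper [9], and the different dependence of substitutional and displacive scattering on order is classical [10]. The square–triangle structures and their faults originate with Frank and Kasper [11]; see also Refs. [12,13]. The two orientation classes of triangles are studied in Ref. [14]. To our knowledge, the inequalities (5), (6), (8) and (10) and their consequences for β-Ta are new.

## II. DATA AND METHODS OF ANALYSIS

We use Table 1 of Ref. [6]. Film A is 30 μm thick and films B, C and D are about 1 μm thick. All are (001) textured and were measured with Cu Kα radiation. We take c = 5.312 Å and normalize the intensities $I_l$ to $I_2=100$.

Within a coherently scattering domain, define the structure factor per 30 atoms by

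$$F_l=30\,\langle e^{2\pi i lz/c}\rangle ,$$

where the average is over the atoms. A Gaussian spread of variance U along c, common to all atoms, is factored out. Any site-dependent spread stays inside the average. Let $A_l$ be the volume-weighted root mean square (rms) of $|F_l|$ over the domains. Kinematic theory gives

$$\frac{A_l}{A_2}=r_l\,e^{b(l^2-4)},\qquad r_l=\sqrt{\frac{I_l}{100K_l}},\qquad b=\frac{2\pi^2U}{c^2}. \tag{1}$$

Here $K_l$ is the following product, normalized to $K_2=1$:

$$K_l\propto\frac{1+\cos^22\theta}{\sin\theta\,\sin2\theta}\;|f|^2\left(1-e^{-2\mu t/\sin\theta}\right).$$

The film thickness is t, the absorption coefficient is μ = 0.26 μm⁻¹, and f includes the dispersion terms f′ = −5.8 and f″ = 5.3 [15]. Table I lists the factors and Table II the resulting $r_l$.

The application to the films rests on four assumptions.

1. The films scatter kinematically as pure Ta and are statistically uniform in depth. The tabulated values are integrated intensities.
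2. U ≤ 0.04 Å². This is the value obtained in Ref. [3] from the even lines of another sputtered film.
3. Apart from the common spread, every atom lies within 0.12 Å of its ideal layer. This limit contains the single-crystal refinement [4], whose (001) line is more than three times as strong as that of any of the films.
4. The unobserved (005) line of film C has $I_5\le0.02$. Reference [6] states no detection limit, so we use the weakest line that it reports from the same series of 55-hour scans.

## III. STRUCTURAL MODELS

All models have main layers near z = 0 and c/2 and chain layers near z = c/4 and 3c/4. For each atom write

$$2\pi z/c=k\pi/2+\varphi\pmod{2\pi},\qquad k=0,1,2,3.$$

Assumption 3 gives |φ| ≤ 0.142. If $n_k$ is the population of layer k per 30 atoms, the *layer imbalance* is

$$G=30\langle i^k\rangle=(n_0-n_2)+i(n_1-n_3). \tag{2}$$

**Perfect σ structures.** These have populations (11, 4, 11, 4) and arbitrary displacements, which need not be periodic. The class contains the fully occupied *P*4₂/*mnm*, *P*-42₁*m* and *P*-4 models, together with all their subgroups, supercells and twins. Every member has G = 0.

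**Square–triangle structures.** Take any edge-to-edge tiling of the plane by squares and equilateral triangles of side e. Edge directions differ by multiples of 30°. Call an edge red if its direction is 0° modulo 60° from a reference edge, and blue otherwise. Each triangle then has one color, and each square has two edges of each color. The standard decoration [11–13] places atoms as follows.

- Each vertex carries a column with atoms at c/4 and 3c/4.
- Each edge carries an atom at its midpoint, at height 0 if red and c/2 if blue.
- Each triangle carries an atom at its center, in the main layer not used by its edges.
- Each square carries four atoms. Each lies e/4 inside the midpoint of one side, in the main layer not used by that side.

The possible vertices are 4⁴, 3².4.3.4, 3³.4² and 3⁶. Used alone, they give the A15, σ, H and Z phases, respectively. The σ cell has two squares and two triangles of each color, with $e=a/\sqrt{2+\sqrt3}=5.28$ Å.

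A periodic tiling with S squares and T triangles per cell has V = S + T/2 vertices and N = 8S + 7T/2 atoms. Since N ≥ 7V, at least 5/7 of the atoms lie in the main layers. Under assumption 3,

$$\mathrm{Re}\,F_2\ge(n_0+n_2)\cos0.284-(n_1+n_3).$$

It follows that

$$A_2\ge13.11\ \ \text{(perfect σ)},\qquad A_2\ge11.99\ \ \text{(main-layer fraction}\ge5/7). \tag{3}$$

## IV. RESULTS AND DISCUSSION

### A. A sum rule for the odd reflections

The indices m = 1, −3 and 5 all equal 1 modulo 4. For each of them,

$$F_m=30\langle i^k e^{im\varphi}\rangle,\qquad\text{with }F_{-3}=F_3^*. \tag{4}$$

Consider the function $P(\varphi)=30e^{i\varphi}+5e^{-3i\varphi}-3e^{5i\varphi}-32$. It satisfies P(0) = 0 and

$$P'(\varphi)=30ie^{i\varphi}(1-\cos4\varphi)=60ie^{i\varphi}\sin^22\varphi .$$

Therefore |P′| ≤ 240φ² and |P| ≤ 80|φ|³. Multiplying P by $30\,i^k$ and averaging gives, for any arrangement of atoms,

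$$\left|G-\frac{30F_1+5F_3^*-3F_5}{32}\right|\le75\,\langle|\varphi|^3\rangle . \tag{5}$$

All terms of first and second order in the displacements have cancelled. Rumpling, pairing of chain atoms and unequal mean-square displacements enter this combination only at third or higher order. A population difference enters in full.

For |φ| ≤ 0.142, the worst-case error can be reduced about fourfold by adjusting one coefficient. Put

$$Q(\varphi)=28.8e^{i\varphi}+5e^{-3i\varphi}-3e^{5i\varphi}-30.8,\qquad Q'(\varphi)=30ie^{i\varphi}(0.96-\cos4\varphi).$$

On [0, 0.142], the real and imaginary parts of Q are monotonic on either side of φ₀ = 0.07095, where cos 4φ₀ = 0.96. Their extremes are therefore among the values

$$Q(0)=0,\qquad Q(\varphi_0)=0.0015-0.0567i,\qquad Q(0.142)=-0.0118+0.0542i .$$

Since Q(−φ) = Q(φ)*, we have |Q| < 0.058 on the whole range. Averaging $30\,i^kQ$ gives, in each domain,

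$$28.8|F_1|\le30.8|G|+5|F_3|+3|F_5|+1.74 .$$

The triangle inequality for the rms over domains now yields

$$30.8\,G_{\rm rms}\ \ge\ 28.8A_1-5A_3-3A_5-1.74. \tag{6}$$

No phases are needed, and the domains may all have different structures.

### B. XRD analysis of the films

#### (1) Exclusion of all perfect σ structures

For film C we round the data in the unfavorable direction, to $I_1=1.195$ and $I_3=0.205$. Then $r_1\ge0.0432$, $r_3\le0.0897$ and $r_5\le0.0726$. Equations (1) and (6) give

$$30.8\,G_{\rm rms}\ge A_2X-1.74,\qquad X=1.244e^{-3b}-0.449e^{5b}-0.218e^{21b}. \tag{7}$$

By Eq. (3), a film made of perfect σ domains requires X ≤ 1.74/13.11 < 0.133. But X decreases with U and is still 0.235 at U = 0.04 Å².

**Under assumptions 1–4, film C is therefore not a perfect σ structure in any space group, nor a mixture of such structures.** Its layers half a period apart contain different numbers of atoms. Table III gives lower bounds on the difference.

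#### (2) A test that does not use (005)

The groups *P*-42₁*m* and *P*-4 can be tested without assumption 4. Suppose instead that the chain atoms lie within 0.05 Å of their planes (|φ| ≤ 0.0592), as they do in the single crystal [4].

Move the origin to the fourfold inversion point, which lies in a chain layer. The $F_l$ are then sums of cosines. Consider the combination $2.94F_1+F_3$.

Each of the 22 main-layer atoms contributes ±(0.06s − 4s³), where s = sin φ. For |φ| ≤ 0.142 this is at most 0.00285 in magnitude.

Each chain atom contributes ±(2.94 cos φ + cos 3φ), with four atoms of each sign. The bracket lies between 3.94 − 5.97φ² and 3.94. The chain atoms together thus contribute at most 4 × 5.97 × 0.0592² < 0.084.

Adding the two parts and taking the rms over domains gives

$$2.94A_1-A_3\le0.147. \tag{8}$$

Film C violates this inequality for all U ≤ 0.04 Å² (Table III). Film A, for which $r_1\ge0.0215$ and $r_3\le0.0425$, violates it for U ≤ 0.03 Å².

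#### (3) Sensitivity to the assumptions

Any extra factor in $K_l$ that increases with *l* strengthens both tests. This covers a texture sharp enough to require the single-crystal Lorentz factor.

The first test survives a thickness of 0.8 μm, which gives X = 0.18 at U = 0.04 Å². It would fail if the true $I_1$ were lower than reported by about 17% at U = 0.04 Å², or by about 50% at U = 0.01 Å². Table III lists the (005) intensity needed to overturn it.

Assumption 2 can be replaced by a measurement of (004). For a perfect σ structure $A_4\le30$, so $e^{12b}\le30/(13.11\,r_4)$. The value $I_4=28$ of Ref. [3] gives U < 0.048 Å². Then X > 0.15, and the exclusion still holds.

Some limit on U is essential. A weakly rumpled *P*-42₁*m* film with U ≈ 0.07 Å² would also fit the odd lines. It would have $I_4\approx16$ on the thick-film scale, but $I_4$ was not tabulated for film C.

### C. Layer imbalance in square–triangle structures

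An imbalance does not require vacancies. Let a periodic tiling have $T_r$ red and $T_b$ blue triangles per cell, and put $D=T_r-T_b$. There are $(3T_r+2S)/2$ red edges, so the layer z = 0 contains $3S+\tfrac32T_r+T_b$ atoms. The layer z = c/2 has the same count with the colors exchanged, and the two chain layers are equally populated. Hence

$$G=15D/N. \tag{9}$$

A rotation by 90° exchanges the colors. A structure of this family with G ≠ 0 therefore cannot be tetragonal about c.

Let h and ζ be the numbers of 3³.4² and 3⁶ vertices per cell. We now show that

$$|D|\le h+4\zeta , \tag{10}$$

and that neither coefficient can be lowered.

Triangles that share an edge have the same color. Give each 3³.4² or 3⁶ vertex the color of its triangles. Give each σ vertex the color of its two adjacent triangles; its third triangle has the other color. Let v count the σ vertices, and let $t_j$ count the triangles that share exactly j sides with other triangles. Superscripts denote color.

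At each corner of a red triangle, zero, one or two of the sides are shared with another triangle. Counting each kind of corner by triangles and by vertices gives

$$3t_0^r+t_1^r=v^b,\qquad t_1^r+t_2^r=v^r+h^r,\qquad t_2^r+3t_3^r=h^r+6\zeta^r. \tag{11}$$

The middle equation has been divided by two. The same equations hold with the colors exchanged.

Write Δ for red minus blue. Applying Δ to the sum of the three equations cancels v and gives

$$2D+\Delta(t_0+t_3)=2\Delta h+6\Delta\zeta .$$

Next add the first and third equations, subtract the second, and sum over both colors. This gives $t_0+t_3=2\zeta$. Therefore |D| ≤ h + 3ζ + ζ, which is Eq. (10).

The H phase has |D| = h = 2 and ζ = 0. The hexagonal tiling (3⁶; 3².4.3.4) has six triangles of one color and two of the other, with h = 0 and ζ = 1. Both attain equality. For nonperiodic tilings the counts hold up to boundary terms, so Eq. (10) holds for densities.

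If x is the fraction of columns whose environment is not of σ type, Eqs. (9) and (10) give

$$x\ge 7|G|/60\quad\text{in general},\qquad x\ge|G|/8\quad\text{when }T=2S. \tag{12}$$

### D. A faulted structure that reproduces the intensities

The σ tiling contains zigzag paths along a, one for each row of cells, with edges at +15° and −15° to a. Cut the tiling along such a path and translate one side by e in the direction at 75° to a. Each −15° edge sweeps out a square. Each +15° edge sweeps out a 60° rhombus, which consists of two triangles of the same color. The result is again a square–triangle tiling.

Each inserted strip adds 15 atoms and two units of D per period a, and preserves T = 2S. Strips may be stacked. With an average of p strips per row of cells,

$$G=\frac{2p}{2+p},$$

which covers the range 0 ≤ G < 2.

Keep the main layers flat, and move each chain atom by εc/2π away from the more populated layer. Then, exactly,

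$$F_1=G-8\sin\varepsilon,\qquad F_3=G+8\sin3\varepsilon,\qquad F_5=G-8\sin5\varepsilon, \tag{13}$$

and $F_l=22+8(-1)^{l/2}\cos l\varepsilon$ for even *l*.

We will need only ε < 0.027. The even amplitudes then stay within 1% of the values 14, 30 and 14 that fit the (002), (004) and (006) lines in Ref. [3]. Linearizing the sines changes each odd amplitude by less than 1% of $F_1$ and gives

$$F_5=2F_1-F_3,\qquad G=(3F_1+F_3)/4. \tag{14}$$

In this structure, (005) vanishes when $F_3=2F_1$. The measured ratios $r_3/r_1$ of the three films with the strongest odd lines are 1.86, 2.04 and 2.15. The weak (003) line and the missing (005) line thus have a common explanation. Small displacements in a perfect σ structure give instead $|F_1|:|F_3|:|F_5|=1:3:5$ at first order, by Eq. (4).

To fit the films we use one shared parameter, λ = 8ε/G, so that the chain shift is proportional to the imbalance. We choose it to make $r_3/r_1=2$:

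$$R\equiv F_3/F_1=2e^{8b},\qquad \lambda=\frac{R-1}{R+3}.$$

As U runs from 0 to 0.04 Å², λ runs from 0.20 to 0.27. The (001) line of each film then fixes

$$G=3.5\,r_1\left(3e^{-3b}+2e^{5b}\right),$$

which stays between 17.5 $r_1$ and 17.8 $r_1$.

All four (003) intensities are reproduced to within 0.01 (Table II). Film B alone is fitted as well or better by rumpling. Since $|F_5/F_1|=R-2<0.51$, the calculated $I_5$ is below 0.002 in every film.

The largest chain shift is 0.022 Å. The shortest Ta–Ta distance is then 2.61 Å, compared with 2.60 Å in the model of Ref. [3]. The size and sign of the shift are fitted, not derived from energetics.

By Eq. (12), any tiling with T = 2S and the imbalance fitted to film C has at least 9% non-σ columns. Powder made from that film showed broad (410) and (411) lines and no resolved (330), (202), (212) or (331) lines [6]. This is compatible with dense faulting, although particle shape, the explanation offered in Ref. [6], can also produce it.

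### E. Comparison with the EXAFS result

The faults leave the first coordination shell almost unchanged. Consider the ideal decoration in projection, and two atoms that do not lie in a common closed tile. There are three cases.

1. One atom is at a vertex, or the two lie in disjoint tiles. The tiles around any vertex cover a disk of radius √3e/2, and the distance between disjoint tiles is attained at a vertex. The atoms are therefore at least 0.86e apart.
2. The atoms lie in tiles that share an edge. Each tile has one atom facing the midpoint of that edge, at distance e/4 in a square and e/(2√3) in a triangle. All other atoms off the edge are at least √3e/4 from it. Every pair except the facing pair is thus separated by at least (1 + √3)e/4 = 3.6 Å.
3. Their tiles share only a vertex. Both atoms are at least e/2 from that vertex, and they subtend an angle of at least 60° + 2 × 26° there. They are more than 0.8e apart.

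Below 3.6 Å, the distance distribution is therefore fixed by S and T, apart from one bond across each edge. That bond measures 2.64 Å between two squares, 2.84 Å between a square and a triangle, and 3.05 Å between two triangles.

For T = 2S, counting tile sides shows that there are q, 8 − 2q and 2 + q such edges per 30 atoms. The σ phase has q = 0. Each strip adds one square–square edge per period, so q = G in the faulted structure.

The σ cell has (10 × 12 + 16 × 14 + 4 × 15)/2 = 202 first-shell bonds. The faults replace 2G ≤ 1.6 of them by equal numbers of shorter and longer bonds. The mean coordination number and mean bond length are unchanged. First-shell agreement of the kind found in Ref. [3] is therefore expected for the faulted structure as well.

## V. CONCLUSIONS

The odd (00*l*) reflections of β-Ta measure layer populations as well as displacements, and the sum rule (5) separates the two without a choice of space group. The inequalities derived here are rigorous under their stated conditions. Their application to the films depends on assumptions 1–4, which the published data do not allow us to verify.

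On those assumptions, the film with the strongest odd lines cannot have a fully occupied 30-atom σ structure of any symmetry. A σ structure with square–triangle faults and flat main layers accounts for the reported (00*l*) intensities of all four films and retains the first shell seen by EXAFS. This model is not unique, since ordered vacancies or impurities could also make the layers scatter unequally. Integrated intensities from (001) to (005), measured on a single film, would remove assumptions 2 and 4 and test Eq. (14) directly.

## REFERENCES

1. M. H. Read and C. Altman, Appl. Phys. Lett. **7**, 51 (1965).
2. P. T. Moseley and C. J. Seabrook, Acta Cryst. B **29**, 1170 (1973).
3. A. Jiang *et al.*, Thin Solid Films **437**, 116 (2003); arXiv:cond-mat/0208122.
4. A. Arakcheeva, G. Chapuis and V. Grinevitch, Acta Cryst. B **58**, 1 (2002).
5. A. Arakcheeva *et al.*, Acta Cryst. B **59**, 324 (2003).
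6. A. Jiang *et al.*, Thin Solid Films **479**, 166 (2005); arXiv:cond-mat/0407178.
7. M. Magnuson *et al.*, arXiv:1811.10482.
8. M. O. Eji *et al.*, arXiv:2610.35768.
9. D. Harker and J. S. Kasper, Acta Cryst. **1**, 70 (1948).
10. A. Guinier, *X-Ray Diffraction in Crystals, Imperfect Crystals, and Amorphous Bodies* (Freeman, 1963).
11. F. C. Frank and J. S. Kasper, Acta Cryst. **12**, 483 (1959).
12. J. Roth and A. R. Denton, arXiv:cond-mat/0003159.
13. J.-F. Sadoc and R. Mosseri, arXiv:1609.01624.
14. M. Impéror-Clerc, A. Jagannathan, P. Kalugin and J.-F. Sadoc, Soft Matter **17**, 9560 (2021).
15. *International Tables for Crystallography*, Vol. C.

**TABLE I.** Intensity factors, with sin θ = 0.14512 *l*.

| *l* | Lorentz–polarization | Modulus of f | Absorption (1 μm) | $K_l$ (film A) | $K_l$ (films B–D) |
|---|---|---|---|---|---|
| 1 | 46.01 | 63.6 | 0.972 | 5.480 | 6.393 |
| 2 | 10.49 | 56.9 | 0.833 | 1 | 1 |
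| 3 | 4.060 | 50.5 | 0.697 | 0.3048 | 0.2550 |
| 4 | 2.016 | 44.4 | 0.592 | 0.1170 | 0.0831 |
| 5 | 1.384 | 39.0 | 0.512 | 0.06198 | 0.03805 |

**TABLE II.** Measured intensities [6] and calculated $I_3$, with each model scaled to the measured $I_1$. "Crystal" uses the ratio 1.69/4.09 calculated in Ref. [6] for *P*-42₁*m*, corrected for thickness. "Rumpled" uses $A_3=3A_1$ and U = 0.04 Å². "Faulted" is the structure of Sec. IV D.

| Film | $I_1$ | $I_3$ | $r_1$ | $r_3$ | $I_3$, crystal | $I_3$, rumpled | $I_3$, faulted | Fitted G |
|---|---|---|---|---|---|---|---|---|
| A | 0.26 | 0.05 | 0.0218 | 0.0405 | 0.107 | 0.083 | 0.058 | 0.38 |
| B | 0.07 | 0.02 | 0.0105 | 0.0280 | 0.021 | 0.016 | 0.011 | 0.18 |
| C | 1.20 | 0.20 | 0.0433 | 0.0886 | 0.356 | 0.275 | 0.191 | 0.76 |
| D | 0.27 | 0.05 | 0.0206 | 0.0443 | 0.080 | 0.062 | 0.043 | 0.36 |

**TABLE III.** Tests of perfect σ structures. Equation (7) requires X < 0.133, and Eq. (8) requires $Y=2.94A_1-A_3\le0.147$. The last four columns are lower bounds. The bound on $G_{\rm rms}$ uses $A_2\ge11.99$, and the others use $A_2\ge13.11$.

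| U (Å²) | X, film C | $G_{\rm rms}$, film C | $I_5$ needed for perfect σ, film C | Y, film C | Y, film A |
|---|---|---|---|---|---|
| 0.01 | 0.501 | 0.13 | 0.12 | 0.41 | 0.23 |
| 0.02 | 0.419 | 0.10 | 0.078 | 0.33 | 0.19 |
| 0.03 | 0.331 | 0.07 | 0.050 | 0.25 | 0.159 |
| 0.04 | 0.235 | 0.03 | 0.031 | 0.178 | 0.12 |
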